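\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp criteria for mass inflation and extendibility]{Sharp criteria for mass inflation and extendibility for the Einstein-Maxwell-scalar field system with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
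\subjclass[2010]{Primary 83C05; Secondary 35Q76, 83C22, 83C57, 83C75}
\keywords{Einstein equations, black holes, Cauchy horizon, mass inflation, scalar field, spherical symmetry}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We study spherically symmetric characteristic data for the Einstein-Maxwell-scalar field system with a cosmological constant $\Lambda$. The outgoing data describe an event horizon that settles exponentially to a subextremal Reissner-Nordstr\"om black hole, with surface gravities $k_+$ and $k_-$. Set $\rho=k_-/k_+$.

For a stationary event horizon and every $\rho$, we find integral conditions on the ingoing data under which the mass stays bounded and the solution crosses the Cauchy horizon as a weak, $W^{1,p}$ or classical solution. For monotone data these conditions are also necessary. In particular, the thresholds $\frac{7\rho}9-1$ and $\frac{13\rho}9-1$ of Costa, Gir\~ao, Nat\'ario and Silva are replaced by the exact values $\frac\rho2-1$ and $\rho-1$, and the borderline cases are decided.

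For a dynamical event horizon and $\Lambda\geq0$ we need no sign condition and no pointwise lower bound. If $\rho<2$, the field has finite energy at the Cauchy horizon if and only if $e^{k_-v}\partial_v\phi$ is square integrable along the event horizon. If $\rho\geq2$, the energy is infinite for all ingoing data outside a hyperplane, however fast the decay. These two results rest on a zero-free strip for the transmission coefficient of the black hole interior.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In general relativity the spacetime metric $g$ obeys the Einstein equations
\begin{equation}\label{Einstein}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=2T_{\mu\nu}.
\end{equation}
Initial data determine a maximal globally hyperbolic development, but this need not be all of spacetime. In the Reissner-Nordstr\"om solutions (we use this name for any sign of $\Lambda$) the development ends at a smooth Cauchy horizon, past which it can be continued in infinitely many ways. The strong cosmic censorship conjecture asserts that this behavior is unstable. The expected mechanism is the blueshift at the Cauchy horizon \cite{SP}, which can drive the Hawking mass to infinity \cite{PI}. Dafermos \cite{D1,D2} proved that this mass inflation occurs for a self-gravitating scalar field, and also that the metric remains continuous. The relevant question is therefore whether the metric can be continued with square integrable Christoffel symbols, so that \eqref{Einstein} still has a meaning \cite{Chr}.

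When $\Lambda>0$, perturbations decay exponentially along the event horizon and can compete with the blueshift \cite{Cardoso,CF,HV}. The outcome then depends on exact exponents. We determine these exponents for the system formed by \eqref{Einstein} and
\begin{equation}\label{matter}
\begin{gathered}
dF=d\star F=0,\qquad\Box\phi=0,\\
T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-\tfrac12\partial_\alpha\phi\,\partial^\alpha\phi\,g_{\mu\nu}+F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14F_{\alpha\beta}F^{\alpha\beta}g_{\mu\nu},
\end{gathered}
\end{equation}
in spherical symmetry. The free data are two continuous functions (see Section~\ref{frame}): $\zeta_0=r\partial_u\phi$ on an ingoing segment $v=0$, and $\theta_0=r\partial_v\phi$ on the event horizon $u=0$. We assume that $\theta_0=O(e^{-av})$ for some $a>0$. The surface gravities of the event and Cauchy horizons of the limiting black hole are $k_+$ and $k_-$, and
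\[
\rho:=k_-/k_+>1 .
\]

Costa, Gir\~ao, Nat\'ario and Silva \cite{P1,P2,P3} studied the stationary event horizon $\theta_0\equiv0$. For $\zeta_0$ comparable to $u^s$ they obtained the middle column of the table below, which leaves two ranges of $s$ undecided. In \cite{P4} they allowed positive tails $\theta_0$ squeezed between exponentials with rates close to $a$. They proved mass inflation for $a<\min\{k_-,2k_+\}$, and its absence for $\rho<\frac97$ and $a>\frac{14}9k_-$. Rossetti \cite{R1}, working with a charged field, proved that the mass is bounded for $\rho<2$ and $a>k_-$. In \cite{R2} he showed that rough ingoing data can cause mass inflation, as suggested by the linear analysis of \cite{DS}. Recently Li \cite{Li} considered $\frac32\leq\rho<2$, a positive tail and families of concentrating ingoing packets. He bounded the mass, computed its limiting increment in terms of what is essentially the integral $\cI_2$ below, and constructed weak extensions. To our knowledge, the sharp thresholds for $\rho\geq2$, and a necessary condition that applies to oscillating exponential tails, were not known.

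We first treat the stationary event horizon, for all $\Lambda$ and $\rho$. Let $\Phi(u)=\phi(u,0)-\phi(0,0)$ and
\begin{equation}\label{Ip}
\cI_p=\int_0^U\frac{|\Phi(u)|^p}{u^{1+(p-1)\rho}}\,du\quad(2\leq p<\infty),\qquad
\cI_\infty=\int_0^U\frac{|\Phi(u)|}{u^{1+\rho}}\,du .
\end{equation}
If $\cI_2<\infty$, the mass is bounded (Theorem~\ref{nomass}) and the spacetime extends across the Cauchy horizon as a weak solution of \eqref{Einstein}--\eqref{matter}. The extension is of class $W^{1,p}$ if $\cI_p<\infty$, and classical if $\cI_\infty<\infty$ (Theorems~\ref{higher} and~\ref{extend}). When $\zeta_0$ does not change sign near $u=0$, each of these conditions is also necessary (Theorem~\ref{monotone}). For $cu^s\leq\zeta_0(u)\leq Cu^s$ this gives the complete picture:

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
& sufficient, by \cite{P3} & necessary and sufficient\\ \hline
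mass inflation & $s<\frac\rho2-1$ & $s\leq\frac\rho2-1$\\
bounded mass & $s>\frac{7\rho}9-1$ & $s>\frac\rho2-1$\\
Kretschmann scalar blows up & $s<\rho-1$ & $s\leq\rho-1$\\
classical extension & $s>\frac{13\rho}9-1$ & $s>\rho-1$
\end{tabular}
\end{center}

\noindent In particular, all smooth $\zeta_0$ are classified, with $s$ the order of vanishing at $u=0$.

We then turn to dynamical event horizons. We call the Cauchy horizon \emph{regular} if the field has finite energy there, and \emph{singular} otherwise. A regular horizon has bounded mass and can be crossed by weak solutions. On a singular horizon the mass is infinite, except possibly on an initial segment along which $\phi$ is constant (Proposition~\ref{dich}). Such a segment is absent for a residual set of continuous $\zeta_0$. For $\Lambda\geq0$ and $\rho<2$ we prove that, for every $\zeta_0$,
\[
\text{the Cauchy horizon is regular}\quad\Longleftrightarrow\quad\int_0^\infty e^{2k_-v}\theta_0^2(v)\,dv<\infty
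\]
(Theorems~\ref{nomass} and~\ref{converse}). No sign or lower bound is imposed on $\theta_0$, so the ringing tails $e^{-av}\cos bv$ are covered, including the critical rate $a=k_-$.

For $\Lambda\geq0$ and $\rho\geq2$ we prove that, whatever the data on the event horizon,
\[
\text{at most one value of }\zeta_0(0)\text{ is compatible with a regular Cauchy horizon}
\]
(Theorem~\ref{converse}). If moreover $a>2k_+$, every other value produces mass inflation along the whole Cauchy horizon (Theorem~\ref{fast}). Thus a restriction such as $\rho<2$ in \cite{R1} cannot be dropped for the neutral field. The condition $a>k_-$, suggested as the sharp one in \cite{P4}, is not sufficient by itself when the ingoing data are free.

The proofs avoid the intermediate curve $\gamma$ of \cite{P2,P3}, which is where the exponents $\frac79$ and $\frac{13}9$ arise. We compare the solution with the reference black hole in Eddington-Finkelstein coordinates, as in \cite{LO2}, and obtain the blueshift factor with no loss in the exponent. The field is then estimated by a Volterra inequality. The lower bounds for data with a sign use the positivity argument of \cite{D1}. For oscillating tails and $\Lambda=0$, polynomial lower bounds are known to propagate, by conservation of energy or by scattering theory at zero frequency \cite{LO1,LO2,LOS}; see also \cite{KS}. Exponential tails require the transmission coefficient at complex frequencies, where it may vanish. Its zeros are the interior quasinormal frequencies of \cite{DRS,Mig}. The main new ingredient is that, for $\Lambda\geq0$, it has no zeros with decay rate below $2k_+$ (Proposition~\ref{zerofree}).

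These results concern the characteristic problem. For solutions arising from Cauchy data, $\theta_0$ and $\zeta_0$ are not independent, and we make no claim about the conjecture itself. Failure of regularity is always meant in the double null coordinates of Section~\ref{stab}.

\section{Framework and some known results}\label{frame}

\subsection*{The first order system}
Write $g=-\Omega^2du\,dv+r^2\sigma_{\mathbb S^2}$ and $F=-\frac{e\Omega^2}{2r^2}du\wedge dv$, with $e\neq0$ constant. We use the notation of \cite{P3}:
\begin{gather*}
\nu=\partial_ur,\quad\lambda=\partial_vr,\quad\theta=r\partial_v\phi,\quad\zeta=r\partial_u\phi,\quad\kappa=-\frac{\Omega^2}{4\nu},\\
1-\mu=\frac\lambda\kappa=1-\frac{2\varpi}r+\frac{e^2}{r^2}-\frac\Lambda3r^2 .
\end{gather*}
The last equality defines the renormalized Hawking mass $\varpi$. The field equations become
\begin{equation}\label{first}
\begin{gathered}
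\partial_u\lambda=\partial_v\nu=\nu\kappa\,\partial_r(1-\mu),\qquad
\partial_u\theta=-\frac{\lambda\zeta}r,\qquad\partial_v\zeta=-\frac{\nu\theta}r,\\
\partial_u\varpi=\frac{(1-\mu)\zeta^2}{2\nu},\qquad\partial_v\varpi=\frac{\theta^2}{2\kappa},\qquad\partial_u\kappa=\frac{\kappa\zeta^2}{r\nu},
\end{gathered}
\end{equation}
where $\partial_r$ is taken at fixed $\varpi$. A solution is \emph{classical} if $r\in C^2$, $\Omega,\phi\in C^1$, the mixed derivatives of $\Omega$ and $\phi$ are continuous, and \eqref{Einstein}--\eqref{matter} hold pointwise.

\begin{Thm}[{\cite[Theorems 4.4 and 4.5, Section 5, Propositions 6.2--6.4]{P1}}]\label{wp}
Prescribe $r$, $\nu<0$, $\zeta$ on $[0,U]\times\{0\}$ and $\lambda$, $\varpi$, $\theta$, $\kappa>0$ on $\{0\}\times[0,v_1]$. Suppose that $\zeta$ and $\theta$ are continuous, that the other functions are $C^1$, that $r>0$ on both segments, and that $\partial_ur=\nu$, $\partial_v\varpi=\theta^2/2\kappa$ and $\lambda=\kappa(1-\mu)$ hold on the respective segments. Then there is a unique maximal solution of \eqref{first}, defined on a past set $\mathcal P$ containing a neighborhood of the segments, and it is classical. At any boundary point of $\mathcal P$ interior to the rectangle, $r$ tends to zero. A classical solution also exists near the initial segments for the backwards problem, with data on $]0,U]\times\{0\}\cup\{U\}\times[0,v_1]$.
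\end{Thm}

\subsection*{Initial data}
Fix a subextremal reference black hole of mass $\varpi_0$, and let $D(r)=(1-\mu)(r,\varpi_0)$. Then $D<0$ between two simple zeros $0<r_-<r_+$, with $D'(r_\pm)=\pm2k_\pm$, and $k_->k_+$ by \cite[Appendix A]{P3}. We prescribe
\begin{equation}\label{data}
\nu(u,0)=-1,\quad\zeta(u,0)=\zeta_0(u),\qquad\kappa(0,v)=1,\quad\theta(0,v)=\theta_0(v),
\end{equation}
with $\zeta_0$ and $\theta_0$ continuous. On $u=0$ the pair $(r,\varpi)$ solves $r'=1-\mu$, $\varpi'=\theta_0^2/2$, with $r>0$. Throughout the paper we assume that
\begin{equation}\label{price}
|\theta_0(v)|\leq Ce^{-av}\ \text{ for some }a>0,\qquad(r,\varpi)(0,v)\to(r_+,\varpi_0)\ \text{ as }v\to\infty,
\end{equation}
and we normalize $\phi(0,\infty)=0$. The data of \cite{P3} correspond to $\theta_0\equiv0$ and $\zeta_0(0)=0$.

Along $u=0$ we have $\varpi-\varpi_0=O(e^{-2av})$, and so
\[
(r-r_+)'=(2k_++o(1))(r-r_+)+O(e^{-2av}).
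\]
Integrating from infinity gives $r-r_+=O(e^{-2av})$. Hence $\lambda=O(e^{-2av})$ and $\partial_v\log|\nu|=2k_++O(e^{-2av})$. In particular, $|\nu|(0,v)e^{-2k_+v}$ tends to a constant $c_\nu>0$.

We fix $0<\eps<\min\{a/2,k_+\}$, and write $A\simeq B$ when $A/B$ lies between two positive constants.

\subsection*{Coordinates adapted to the reference solution}
Take $U\leq1$ and define $w$, $w_0$ and $x$ by
\[
u=e^{2k_+w},\qquad U=e^{2k_+w_0},\qquad x=w+v .
\]
We work in $\cR=\,]-\infty,w_0]\times[0,\infty[$, and pass freely between $u$ and $w$. Put
\[
N=-\partial_wr=-2k_+u\nu,\qquad Z=r\partial_w\phi=2k_+u\zeta,\qquad G=\kappa N,\qquad\psi=r\phi .
\]
Then $g=-4G\,dw\,dv+r^2\sigma_{\mathbb S^2}$ and $1-\mu=\lambda N/G$. The Einstein equations give
\begin{align}
&\partial_w\partial_v(r^2)=-2G\Bigl(1-\frac{e^2}{r^2}-\Lambda r^2\Bigr),\label{Er}\\
&\partial_w\partial_v\log(rG)=\frac G{r^2}\Bigl(1-\frac{3e^2}{r^2}+\Lambda r^2\Bigr)-\frac{2\theta Z}{r^2},\label{EG}\\
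&\partial_v\Bigl(\frac{-\lambda}G\Bigr)=\frac{\theta^2}{rG},\qquad\partial_w\Bigl(\frac NG\Bigr)=\frac{Z^2}{rG}.\label{Ray}
\end{align}
We use the wave equation in two forms:
\begin{gather}
\partial_w\theta=-\frac\lambda rZ,\qquad\partial_vZ=\frac Nr\theta,\label{Dirac}\\
\partial_w\partial_v\psi=V\psi,\qquad V:=\frac{\partial_w\partial_vr}r .\label{Epsi}
\end{gather}
By \eqref{Er}, $|V|\leq C(G+N|\lambda|)$ wherever $r\simeq1$.

The reference solution is $r=\bar r(x)$, $G=N=-\lambda=\bar G(x)$, where $\bar r'=D(\bar r)$, $r_-<\bar r<r_+$ and $\bar G=-D(\bar r)$. We translate $\bar r$ so that $\bar Ge^{-2k_+x}\to2k_+c_\nu$ as $x\to-\infty$. Both $\bar r$ and $\bar Ge^{-2k_+x}$ are smooth functions of $e^{2k_+x}\geq0$, and $\bar Ge^{2k_-x}$ has a positive limit as $x\to+\infty$. With $m:=\bar G/\bar r$,
\[
m\simeq\bar G\simeq\min\{e^{2k_+x},e^{-2k_-x}\},\qquad|m'|\leq Cm .
\]

\subsection*{Weighted norms}
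Let $1\leq p\leq\infty$ and $\sigma>0$. For a function $h$ of $v$, and a function $f$ on $\cR$ (extended by zero), define
\[
\|h\|_{p,\sigma}=\|e^{\sigma v}h\|_{L^p(0,\infty)},\qquad[f]_{p,\sigma}(x)=\|e^{-\sigma w}f(w,x-w)\|_{L^p(dw)} .
\]
Let $I_wf=\int_{-\infty}^wf\,dw'$ and $I_vf=\int_0^vf\,dv'$. Dropping the indices, Minkowski's inequality gives
\begin{equation}\label{mink}
\begin{gathered}
[I_vf](x)\leq\int_{-\infty}^x[f](x')\,dx',\qquad[I_wf](x)\leq\int_{-\infty}^xe^{-\sigma(x-x')}[f](x')\,dx',\\
\|I_wf(w,\cdot)\|_{p,\sigma}\leq\int_\R e^{\sigma x}[f](x)\,dx .
\end{gathered}
\end{equation}

\begin{Lem}\label{volterra}
Let $\cV(x)\geq0$ be integrable. Suppose that $f$ is bounded on each set $\{v\leq v_1\}$ and that $|f|\leq f_0+I_wI_v(\cV|f|)$. Then
\[
[f](x)\leq[f_0](x)+\frac1\sigma e^{\|\cV\|_{L^1}/\sigma}\int_{-\infty}^x\cV\,[f_0]\,dx' .
\]
The same holds with $\cR$ replaced by a past rectangle.
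\end{Lem}
\begin{proof}
Iterate the inequality. After $j$ steps the remainder is at most $C(v\|\cV\|_{L^1})^j/j!$, which tends to zero. By \eqref{mink}, $[I_wI_vf](x)\leq\sigma^{-1}\int_{-\infty}^x[f]$. So the $j$th term of the series, $j\geq1$, contributes at most
$\sigma^{-j}\|\cV\|_{L^1}^{j-1}\int_{-\infty}^x\cV[f_0]/(j-1)!$.
\end{proof}

\section{Stability of the Cauchy horizon}\label{stab}

Stability of the radius function is known in the settings of \cite{P2,P4,R1}. We need a version in which the exponent of $G$ is exact, whether or not the mass inflates. It is proved in Appendix~\ref{appA}.

\begin{Thm}[Stability]\label{stability}
If $U$ is sufficiently small, the solution exists on $[0,U]\times[0,\infty[$. With constants independent of $U$,
\begin{gather}
r\simeq1,\qquad G\simeq\bar G,\qquad N\leq C\min\{e^{2k_+x},1\},\qquad|\partial_w\log G|\leq C,\label{S1}\\
|V|\leq\cV(x):=C\min\{e^{2k_+x},e^{-\eps x}\},\label{SV}\\
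|\theta|\leq Ce^{-\eps v},\qquad|Z|\leq Ce^{\eps w},\qquad|\phi|+|r-\bar r|\leq C(e^{\eps w}+e^{-\eps v}),\label{S2}\\
\Bigl|\frac\lambda r+m\Bigr|\leq Ce^{-\eps v},\qquad\Bigl|\frac Nr-m\Bigr|\leq Ce^{\eps w}.\label{S3}
\end{gather}
For $x\leq0$,
\begin{equation}\label{S4}
\frac Nr=m\bigl(1+n(v)+O(e^{\eps w})\bigr),\qquad1+n(v):=\frac{r_+e^{-2k_+v}}{c_\nu}\,\frac{|\nu|}r(0,v)=1+O(e^{-\eps v}).
\end{equation}
As $v\to\infty$, the functions $r$, $\phi$, $N$, $Z$, $\partial_w\log G$ and $e^{2k_-v}G$ converge, locally uniformly in $w$. The limit $G_\infty$ of the last one satisfies $G_\infty\simeq e^{-2k_-w}$.
\end{Thm}

From now on $U$ is small enough for this theorem to apply. As in \cite{P4}, we reach the Cauchy horizon with an affine parameter along $u=U$,
\[
\hat v=-\int_v^\infty\Omega^2(U,v')\,dv' ,
\]
and put hats on $\Omega$, $\lambda$ and $\theta$ when they refer to the coordinates $(u,\hat v)$. The Cauchy horizon is $]0,U]\times\{\hat v=0\}$, and $\hat\Omega$ is continuous and positive up to it. Since $e^{2k_-v}d\hat v/dv$ has a positive limit,
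\begin{equation}\label{sigmap}
\hat\theta(u,\cdot)\in L^p(d\hat v)\quad\Longleftrightarrow\quad\|\theta(u,\cdot)\|_{p,\sigma_p}<\infty,\qquad\sigma_p:=2k_-\Bigl(1-\frac1p\Bigr).
\end{equation}

The Cauchy horizon is \emph{regular} if $\|\theta(u,\cdot)\|_{2,k_-}<\infty$ for some $u\in\,]0,U]$, and \emph{singular} otherwise. A segment $]0,u]$ of it is \emph{static} if $\zeta(\cdot,\infty)$ vanishes on $]0,u]$. The role of static segments in the next statement is familiar from the case $\Lambda=0$ (see \cite{D2,LOS,VdM}).

\begin{Prop}[Dichotomy]\label{dich}\ 
\begin{enumerate}[{\rm(i)}]
\item If the Cauchy horizon is regular, then $|\lambda|\leq C\bar G$ for $x\geq0$, $|V|\leq C\bar G$ on $\cR$, $\|\theta(u,\cdot)\|_{2,k_-}<\infty$ for every $u\in\,]0,U]$, and $\varpi$ is bounded.
\item If $]0,u]$ is not static, then $\nu(u,\infty)<0$. If in addition the Cauchy horizon is singular, then $\varpi(u,\infty)=\infty$.
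\item If $]0,u]$ is static, then $r(\cdot,\infty)=r_-$ on $]0,u]$, and $\zeta_0$ is $C^1$ on $]0,u[$.
\end{enumerate}
\end{Prop}
\begin{proof}
On $\{x=0\}$ we have $v\geq-w_0$. So, for small $U$, \eqref{S3} gives $0<c\leq-\lambda/G\leq C_0$ there. For $x\geq0$, \eqref{Ray} yields
\begin{equation}\label{focus}
\frac{-\lambda}G(w,v)=\frac{-\lambda}G(w,-w)+\int_{-w}^v\frac{\theta^2}{rG}\,dv' .
\end{equation}
Thus $\|\theta(w,\cdot)\|_{2,k_-}$ is finite exactly when $\lambda/G$ is bounded along that ray.

(i) On one ray $w=w_1$ we have $|\lambda|\leq Ce^{-2k_-v}$. By \eqref{Er}, $|\partial_w(r\lambda)|\leq Ce^{-2k_-x}$. Integrating from $w_1$ gives $|\lambda|\leq Ce^{-2k_-x}$ for all $x\geq0$. This implies the statements on $V$ and $\theta$. Finally, $1-\mu=\lambda N/G$ is bounded. Indeed, $\lambda/G$ and $N$ are bounded for $x\geq0$, while $\lambda$ and $N/G$ are bounded for $x\leq0$.

(ii) Integrate the second equation in \eqref{Ray} over $[w_1,w]$, multiply by $e^{-2k_-v}$ and let $v\to\infty$. Then let $w_1\to-\infty$, using $N\leq C$ and $G_\infty(w_1)\to\infty$. We get
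\begin{equation}\label{Ninf}
\frac{N(w,\infty)}{G_\infty(w)}=\int_{-\infty}^w\frac{Z^2(w',\infty)}{r(w',\infty)G_\infty(w')}\,dw',
\end{equation}
which is positive unless the segment is static. In the singular case $\lambda/G\to-\infty$ on every ray, and so $1-\mu\to-\infty$.

(iii) By \eqref{Ninf}, $r(\cdot,\infty)$ is constant on the segment, and by \eqref{S2} the constant is $r_-$. Moreover, $Z(w,0)=-\int_0^\infty N\theta/r\,dv$. The derivative $\partial_wN=N\partial_w\log G+Z^2/r$ is bounded, and $\partial_w\theta=O(e^{-\eps v})$ locally uniformly in $w$. Hence we may differentiate under the integral sign.
\end{proof}

Nowhere differentiable functions form a residual subset of the continuous functions. By (iii), for such $\zeta_0$ a singular Cauchy horizon has infinite mass at every point.

\section{No mass inflation}

Recall the integrals $\cI_p$ from \eqref{Ip}.

\begin{Thm}[No mass inflation]\label{nomass}
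Suppose that either
\begin{enumerate}[{\rm(a)}]
\item $\theta_0\equiv0$ and $\cI_2<\infty$, or
\item $\rho<2$ and $\|\theta_0\|_{2,k_-}<\infty$.
\end{enumerate}
Then the Cauchy horizon is regular. In particular, $\varpi$ is bounded.
\end{Thm}

We first estimate $\psi$ along the level sets of $x$. Write $\psi^H(v)=\psi|_{u=0}$.

\begin{Lem}\label{field}\ 
\begin{enumerate}[{\rm(a)}]
\item If $\theta_0\equiv0$, then $[\psi]_{p,\sigma}\leq C\|e^{-\sigma w}\Phi\|_{L^p(dw)}$ for all $1\leq p\leq\infty$ and $\sigma>0$.
\item If $0<\sigma<2k_+$ and $\|\theta_0\|_{2,\sigma}<\infty$, then $\|\partial_v\psi^H\|_{2,\sigma}<\infty$ and $[\psi]_{2,\sigma}\leq C(1+e^{-\sigma x})$.
\end{enumerate}
\end{Lem}
\begin{proof}
Integrating \eqref{Epsi},
\begin{equation}\label{duhamel}
\psi=\psi^H(v)+\bigl(\psi(w,0)-\psi^H(0)\bigr)+I_wI_v(V\psi).
\end{equation}
In case (a) the first term vanishes and the second is $r\Phi$, so Lemma~\ref{volterra} and \eqref{SV} apply directly.

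In case (b), $\phi(0,v)=-\int_v^\infty\theta_0/r$, and Young's inequality gives $\|\psi^H\|_{2,\sigma}<\infty$. The same bound follows for $\partial_v\psi^H=\theta_0+\lambda\phi$. Hence $[\psi^H]_{2,\sigma}\leq Ce^{-\sigma x}$. The second term in \eqref{duhamel} is $O(e^{2k_+w})$, so its norm is bounded. Since $\sigma<2k_+$, the function $\cV(1+e^{-\sigma x})$ is integrable, and Lemma~\ref{volterra} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nomass}]
Note that $\cI_2=2k_+\|e^{-k_-w}\Phi\|_{L^2(dw)}^2$. In both cases, Lemma~\ref{field} therefore gives
\[
[\psi]_{2,k_-}\leq C(1+e^{-k_-x}),\qquad\|\partial_v\psi^H\|_{2,k_-}\leq C,
\]
with $C$ independent of $U$. Let $C_0$ be as in the proof of Proposition~\ref{dich}, and suppose that $-\lambda/G\leq2C_0$ on the compact set $\{x\geq0,\ v\leq v_1\}$. Then $|V|\leq C\bar G$ for $v\leq v_1$. From $\partial_v\psi=\partial_v\psi^H+I_w(V\psi)$ and \eqref{mink},
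\[
\|e^{k_-v}\partial_v\psi(w,\cdot)\|_{L^2(0,v_1)}\leq C+C\int_\R\bar G\,(e^{k_-x}+1)\,dx\leq C .
\]
Now $\theta=\partial_v\psi-\lambda\phi$, and $|\phi|\leq Ce^{\eps w}$ for $x\geq0$ by \eqref{S2}. So
\[
\int_{-w}^{v_1}\frac{\theta^2}{rG}\,dv\leq C\int_{-w}^{v_1}\Bigl(e^{2k_-(w+v)}(\partial_v\psi)^2+\bar G\phi^2\Bigr)dv\leq C\bigl(e^{2k_-w}+e^{2\eps w}\bigr).
\]
The constants depend on neither $v_1$ nor $U$. If $U$ is small, \eqref{focus} improves the assumed bound to $-\lambda/G\leq\frac32C_0$. By continuity this holds for all $v_1$, and so the Cauchy horizon is regular. By Proposition~\ref{dich}, the conclusion does not depend on having decreased $U$.
\end{proof}

\begin{Thm}[Higher regularity]\label{higher}
Suppose that $\theta_0\equiv0$, and let $u\in\,]0,U]$. If $\cI_p<\infty$ for some $2\leq p<\infty$, then $\hat\theta(u,\cdot)\in L^p(d\hat v)$. If $\cI_\infty<\infty$, then $\hat\theta(u,\hat v)$ has a finite limit as $\hat v\nearrow0$. In either case the Cauchy horizon is regular.
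\end{Thm}
\begin{proof}
Either hypothesis implies $\cI_2<\infty$, by H\"older's inequality in the first case and because $\Phi$ is bounded in the second. So the Cauchy horizon is regular and $|V|\leq C\bar G$. By \eqref{focus}, $e^{2k_-v}\lambda$ converges along each ray, and so does $e^{2k_-v}\lambda\phi$. It remains to study $\theta+\lambda\phi=\partial_v\psi=I_w(V\psi)$.

For $p<\infty$ we have $\cI_p=2k_+\|e^{-\sigma_pw}\Phi\|^p_{L^p(dw)}$ and $\sigma_p<2k_-$. Lemma~\ref{field}(a) and \eqref{mink} give
\[
\|\partial_v\psi(w,\cdot)\|_{p,\sigma_p}\leq C\int_\R\bar Ge^{\sigma_px}\,dx<\infty,
\]
and we conclude by \eqref{sigmap}.

If $\cI_\infty<\infty$, Lemma~\ref{field}(a) shows that $[\psi]_{1,2k_-}$ is bounded. Let $\psi^*(w)=\sup_v|\psi(w,v)|$. By \eqref{duhamel} and Fubini's theorem,
\[
\int_{-\infty}^{w_0}e^{-2k_-w}\psi^*\,dw\leq C\cI_\infty+\frac1{2k_-}\int_\R\cV\,[\psi]_{1,2k_-}\,dx<\infty .
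\]
The integrand in $e^{2k_-v}\partial_v\psi=I_w(e^{2k_-v}V\psi)$ is bounded by $Ce^{-2k_-w}\psi^*(w)$. It converges pointwise as $v\to\infty$, by \eqref{Er} and Theorem~\ref{stability}. The Dominated Convergence Theorem gives the limit.
\end{proof}

\begin{Rmk}
The conditions involve $\Phi$ rather than $\zeta_0$. For $\Phi=u^{1+s+j}\sin(u^{-j})$, with $s>0$ and $j\geq\rho$, we have $\cI_\infty<\infty$, although $\limsup_{u\to0}u^{-s}|\zeta_0|>0$ and $s$ may be arbitrarily small.
\end{Rmk}

\section{Mass inflation}

\subsection{Stationary event horizon}

\begin{Thm}[Necessity of the integral conditions]\label{monotone}
Suppose that $\theta_0\equiv0$ and that $\zeta_0$ does not change sign on $[0,U]$, with $U$ small. Then, for each $u\in\,]0,U]$:
\begin{enumerate}[{\rm(i)}]
\item if $\cI_p=\infty$, with $2\leq p<\infty$, then $\hat\theta(u,\cdot)\notin L^p(d\hat v)$;
\item if $\cI_2=\infty$, then $\varpi(u,\infty)=\infty$;
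\item if $\cI_\infty=\infty$, then $|\hat\theta|$ and the Kretschmann scalar tend to infinity as $v\to\infty$.
\end{enumerate}
\end{Thm}
\begin{proof}
We may assume that $\zeta_0\geq0$. Since $\lambda(0,0)=0$ and $\partial_u\lambda(0,0)=-2k_+$, the quotient $-\lambda/G$ tends to $1$ as $u\to0$ along $v=0$. By \eqref{Ray}, $-\lambda\geq c\bar G$ on $\cR$. The linear system \eqref{Dirac} then has nonnegative coefficients and data, so its Picard iterates are nonnegative. Hence $\theta\geq0$ and $Z\geq Z(w,0)$. Regarding $\Phi$ as a nondecreasing function of $w$, we obtain
\begin{equation}\label{lower}
\theta(w,v)\geq c\int_{-\infty}^w\bar G(w'+v)\,d\Phi(w').
\end{equation}

(i) For $v\geq-w$, \eqref{lower} gives $\theta(w,v)\geq c\,[\Phi(-v)-\Phi(-v-1)]$. Summing, $\Phi(-v)\leq C\sum_{j\geq0}\theta(w,v+j)$. Therefore
\[
\|e^{\sigma_pv}\Phi(-v)\|_{L^p(-w,\infty)}\leq C\sum_{j\geq0}e^{-\sigma_pj}\,\|\theta(w,\cdot)\|_{p,\sigma_p},
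\]
and the left-hand side is infinite when $\cI_p$ is.

(ii) The Cauchy horizon is singular by (i). No segment is static, because $\zeta(\cdot,\infty)\geq\zeta_0$ and $\zeta_0$ does not vanish identically near $0$. Proposition~\ref{dich} applies.

(iii) By \eqref{lower} and Fubini's theorem,
\[
\liminf_{v\to\infty}e^{2k_-v}\theta(w,v)\geq c\int_{-\infty}^we^{-2k_-w'}d\Phi\geq2k_-c\int_{-\infty}^we^{-2k_-w'}\Phi\,dw'=\infty .
\]
Also $Z(w,\infty)\geq\int_0^\infty N\theta/r\,dv>0$. The formula at the end of \cite[Section~6]{P3} writes the Kretschmann scalar as a sum of squares, one of which is $4r^{-4}(Z\theta/G)^2$. This term tends to infinity.
\end{proof}

The same formula shows that the Kretschmann scalar is bounded along each ray $u>0$ when $\cI_\infty<\infty$. If $\zeta_0\simeq u^s$, then $\cI_p<\infty$ exactly when $s>\rho(1-\frac1p)-1$, for $2\leq p\leq\infty$. Together with Theorem~\ref{extend}, this proves the table in the Introduction.

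\subsection{Rapidly decaying tails}

\begin{Thm}[Mass inflation for $\rho\geq2$]\label{fast}
Suppose that $\rho\geq2$, that $a>2k_+$, and that
\[
A:=\zeta_0(0)-\int_0^\infty\frac{\nu\theta_0}r(0,v)\,dv\neq0 .
\]
Then the Cauchy horizon is singular and $\varpi(u,\infty)=\infty$ for each $u\in\,]0,U]$.
\end{Thm}
\begin{proof}
We may assume that $A>0$. For $L>0$, let $M$ be the supremum of $|\zeta|$ over $\{x\leq-L,\ v\leq v_1\}$. On this set $|\theta-\theta_0|\leq CMu$, because $\lambda$ is bounded. Since $|\nu|\leq Ce^{2k_+v}$ by \eqref{S1}, integration of \eqref{first} gives
\[
\zeta(u,v)=\zeta_0(u)-\int_0^v\frac\nu r(u,v')\,\theta_0(v')\,dv'+O(Me^{-2k_+L}).
\]
The integral is bounded, as $a>2k_+$. So for large $L$ we have $M\leq C$, uniformly in $v_1$ and $L$. As $v\to\infty$ in $\{x\leq-L\}$ we have $u\to0$, and the first two terms tend to $A$ by dominated convergence. Fixing $L$ large, we obtain $\zeta\geq A/2$ on $\{x\leq-L\}$ for all large $v$.

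By \eqref{Dirac} and \eqref{S3}, on the curve $x=-L$ and for large $v$ we have $\lambda<0$ and
\[
\theta\geq k_+A\,e^{-2k_+v}\int_{-\infty}^{-L}m(x)e^{2k_+x}\,dx-Ce^{-av}-Ce^{-(2k_++\eps)v}\geq ce^{-2k_+v}.
\]
Choose $w_1$ so negative that these bounds hold on $\{x=-L,\ w\leq w_1\}$. By \eqref{Ray}, $\lambda<0$ on $\{x\geq-L,\ w\leq w_1\}$. Positivity for \eqref{Dirac}, now with data on $x=-L$, gives $\theta\geq ce^{-2k_+v}$ and $\zeta\geq A/2$ in this region. Since $k_-\geq2k_+$, the Cauchy horizon is singular. It has no static segment, and Proposition~\ref{dich} applies.
\end{proof}

\subsection{Arbitrary tails}

\begin{Thm}[Decay forced by a regular Cauchy horizon]\label{converse}
Suppose that $\Lambda\geq0$ and that the Cauchy horizon is regular.
\begin{enumerate}[{\rm(i)}]
\item If $\rho<2$, then $\|\theta_0\|_{2,k_-}<\infty$.
\item If $\rho\geq2$, then $\|\theta_0\|_{2,\sigma}<\infty$ for all $\sigma<2k_+$, and
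\[
\zeta_0(0)=\lim_{\delta\searrow0}\int_0^\infty e^{-\delta v}\,\frac{\nu\theta_0}r(0,v)\,dv .
\]
\end{enumerate}
\end{Thm}

The right-hand side in (ii) depends only on the data on the event horizon.

For the proof we test \eqref{Dirac} against solutions of the adjoint system on the reference black hole. Let $z=\xi+i\tau$ lie in the strip $S=\{0\leq\xi<2k_+\}$, and put $\ell(x)=1+\max\{0,-x\}$. The following result is proved in Appendix~\ref{appB}.

\begin{Prop}[The transmission coefficient]\label{zerofree}
For $z\in S$ the system
\begin{equation}\label{adj}
\alpha'=-m\beta,\qquad\beta'=-z\beta-m\alpha
\end{equation}
has a solution with $\alpha(+\infty)=1$ which is continuous in $z\in S$ and holomorphic in the interior of $S$. It satisfies, uniformly in $z$,
\begin{equation}\label{adjest}
|\alpha(x)|\leq C\ell(x),\qquad|\beta(x)|\leq\frac C{1+|z|}\min\{e^{-\xi x},e^{-2k_-x}\}.
\end{equation}
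The function $T(z):=\alpha(-\infty)=1+\int_\R m\beta\,dx$ satisfies $T(z)\geq1+c/(2k_+-z)$ for real $z\in S$. If $\Lambda\geq0$, then $T$ has no zeros in $S$.
\end{Prop}

We write \eqref{Dirac} as a perturbation of the reference system:
\begin{equation}\label{pert}
\begin{aligned}
\partial_w\theta&=mZ+f_1,&\qquad f_1&:=-(\lambda/r+m)Z,\\
\partial_vZ&=m\theta+mn\theta_0+f_2,&\qquad f_2&:=(N/r-m)\theta-mn\theta_0 .
\end{aligned}
\end{equation}
The term $mn\theta_0$ is kept apart because, near the event horizon, it is no smaller than $m$. Let $\langle f\rangle_\sigma(x):=e^{\sigma x}[f]_{2,\sigma}(x)$, which is the $L^2(dv)$ norm of $e^{\sigma v}f$ along a level set of $x$. Put $\sigma_*=\min\{k_-,2k_+\}$. The next lemma says that the errors decay faster than $\theta_0$.

\begin{Lem}\label{errors}
Suppose that the Cauchy horizon is regular and that $\|\theta_0\|_{2,\sigma}<\infty$ for some $0<\sigma<\sigma_*$. Let $\sigma'=\min\{\sigma+\eps/4,\sigma_*\}$. Then
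\[
\int_\R\Bigl(\ell\,\langle f_1\rangle_{\sigma'}+\min\{e^{-2k_+x},e^{-2k_-x}\}\,\langle f_2\rangle_{\sigma'}\Bigr)dx<\infty .
\]
\end{Lem}
\begin{proof}
By Lemma~\ref{field}(b), $\langle\psi\rangle_\sigma\leq C(1+e^{\sigma x})$. By Proposition~\ref{dich}, $|V|\leq C\bar G$ and $|\lambda|\leq C\min\{1,e^{-2k_-x}\}$. We apply \eqref{mink} successively to
\begin{gather*}
\theta=\partial_v\psi^H+I_w(V\psi)-\lambda\phi,\qquad Z=Z(w,0)+I_v(N\theta/r),\\
\theta-\theta_0=-I_w(\lambda Z/r).
\end{gather*}
Using \eqref{S1}, $Z(w,0)=O(e^{2k_+w})$ and $w\leq x$, we find
\[
\langle\theta\rangle_\sigma\leq C,\qquad\langle Z\rangle_\sigma\leq C\min\{e^{2k_+x},e^{\sigma x}\},\qquad\langle\theta-\theta_0\rangle_\sigma\leq Ce^{2k_+x}.
\]

For $x\leq0$, \eqref{S3} and \eqref{S4} give
\[
|f_1|\leq Ce^{-\eps v}|Z|,\qquad|f_2|\leq Cme^{-\eps v}\bigl(e^{\eps x}|\theta|+|\theta-\theta_0|\bigr).
\]
Hence $\langle f_1\rangle_{\sigma'}\leq Ce^{2k_+x}$ and $\langle f_2\rangle_{\sigma'}\leq Ce^{(2k_++\eps)x}$.

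For $x\geq0$ we have
\begin{gather*}
|\lambda/r+m|\leq C\min\{e^{-\eps v},e^{-2k_-x}\}\leq Ce^{-\eps v/4}e^{-3k_-x/2},\\
|f_2|\leq Ce^{-\eps v}\bigl(e^{\eps x}|\theta|+|\theta_0|\bigr).
\end{gather*}
Hence $\langle f_1\rangle_{\sigma'}\leq Ce^{-k_-x/2}$ and $\langle f_2\rangle_{\sigma'}\leq Ce^{\eps x}$. These four bounds give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Write $\mathcal Lh(z)=\int_0^\infty e^{zv}h(v)\,dv$ and $\vartheta=(1+n)\theta_0$, noting that $1+n\simeq1$. Let $\sigma$ and $\sigma'$ be as in Lemma~\ref{errors}. By \eqref{price}, $\sigma=\eps$ is an admissible choice.

\emph{Step 1. An identity.} From \eqref{adj} and \eqref{pert},
\[
\partial_w(e^{zv}\alpha\theta)+\partial_v(e^{zv}\beta Z)=e^{zv}\bigl(\alpha f_1+\beta f_2+m\beta n\theta_0\bigr).
\]
We integrate over $\cR$, for small $\xi>0$. By \eqref{S2} and \eqref{adjest}, the boundary term on $v=v_1$ is $O(e^{(\xi-\eps)v_1})$, so it disappears as $v_1\to\infty$. Since $I_w(m\beta)=T-\alpha$, we obtain
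\begin{equation}\label{identity}
T(z)\,\mathcal L\vartheta(z)+\cB(z)=\cG(z),
\end{equation}
where, with $h=\theta(w_0,\cdot)+n\theta_0$,
\begin{align*}
\cB(z)&=\int_{-\infty}^{w_0}\beta(w)Z(w,0)\,dw,\\
\cG(z)&=\int_0^\infty e^{zv}\alpha(w_0+v)h(v)\,dv-\iint_\cR e^{zv}(\alpha f_1+\beta f_2)\,dw\,dv .
\end{align*}

\emph{Step 2. Bounds for $\cG$ and $\cB$.} We claim that $\cG$ is holomorphic for $0<\xi<\sigma'$, and that there
\begin{equation}\label{hardy}
\int_\R|\cG(\xi+i\tau)|^2\,d\tau\leq C,\qquad|\cG(z)|\leq C(\sigma'-\xi)^{-1/2}.
\end{equation}
If $\|h\|_{2,\sigma'}=1$, then $\mathcal Lh$ has these properties, by Plancherel's theorem and the Cauchy-Schwarz inequality. Our $h$ has finite norm, because the Cauchy horizon is regular, $\sigma'\leq k_-$ and $n=O(e^{-\eps v})$. The first term of $\cG$ differs from $\mathcal Lh$ by $O((1+|z|)^{-1})$, since \eqref{adjest} gives $|\alpha(w_0+v)-1|\leq Ce^{-4k_-v}/(1+|z|)$.

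The second term of $\cG$ is the integral in $x$ of $\alpha(x)\mathcal Lf_1^x+\beta(x)\mathcal Lf_2^x$, where $f_i^x(v)=f_i(x-v,v)$ has norm $\|f_i^x\|_{2,\sigma'}=\langle f_i\rangle_{\sigma'}(x)$. The claim now follows from \eqref{adjest}, Lemma~\ref{errors} and Minkowski's inequality.

By \eqref{adjest}, $\cB$ and $T$ are holomorphic in the interior of $S$, and
\begin{equation}\label{BT}
|\cB(z)|+|T(z)-1|\leq\frac C{(2k_+-\xi)(1+|z|)} .
\end{equation}

\emph{Step 3. Iteration.} Let $0<\sigma''\leq\sigma'$ with $\sigma''<2k_+$. By Proposition~\ref{zerofree} and \eqref{BT}, $|T|\geq c>0$ for $0\leq\xi\leq\sigma''$. So $\mathcal L\vartheta=(\cG-\cB)/T$ continues holomorphically to $0<\xi<\sigma''$, with uniformly bounded $L^2$ norms on vertical lines. By the Paley-Wiener theorem for a strip \cite[Chapter~I]{PW}, such a function is the transform of a function whose products with $e^{\xi v}$ are bounded in $L^2$, uniformly for $0<\xi<\sigma''$. By uniqueness, this function is $\vartheta$. Hence $\|\theta_0\|_{2,\sigma''}<\infty$.

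Each application of this argument gains $\eps/4$, until $\sigma_*$ is approached. If $\rho<2$, then $\sigma_*=k_-<2k_+$ is reached in finitely many steps, which proves (i). If $\rho\geq2$, every $\sigma<2k_+$ is reached.

\emph{Step 4. The value of $\zeta_0(0)$.} Let $\rho\geq2$, and take $\sigma$ so close to $2k_+$ that $\sigma'=2k_+$. By analytic continuation, \eqref{identity} holds at $z=2k_+-\delta$ for small $\delta>0$. As $w\to-\infty$,
\[
Z(w,0)=(A_0+o(1))\,m(w),\qquad A_0:=r_+\zeta_0(0)/c_\nu .
\]
Hence, by \eqref{adjest}, $\cB=A_0T+o(1/\delta)$ as $\delta\to0$. Moreover, $\cG=O(\delta^{-1/2})$ by \eqref{hardy}, and $T\geq c/\delta$. Dividing \eqref{identity} by $T$ gives $\mathcal L\vartheta(2k_+-\delta)+A_0\to0$. By the definition of $n$ in \eqref{S4}, this is the formula in (ii).
\end{proof}

\section{Extensions of solutions beyond the Cauchy horizon}

The classical extensions below are built as in \cite[Section~6]{P3}. The same gluing produces weak solutions whenever the Cauchy horizon is regular (compare \cite{Li}).

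\begin{Thm}[Extending the solution beyond the Cauchy horizon]\label{extend}
Suppose that the Cauchy horizon is regular, and let $0<\delta<U$. Then the solution extends across $]\delta,U[\,\times\{\hat v=0\}$, in infinitely many ways, as a distributional solution of \eqref{Einstein}--\eqref{matter} with $g$ and $\phi$ continuous, and with $d\phi$ and the Christoffel symbols in $L^2_{\rm loc}$. Moreover:
\begin{enumerate}[{\rm(i)}]
\item if $\hat\theta(U,\cdot)\in L^p(d\hat v)$, then $L^2_{\rm loc}$ may be replaced by $L^p_{\rm loc}$;
\item if $\hat\theta(U,\hat v)$ has a finite limit as $\hat v\nearrow0$, then the extensions can be chosen classical;
\item if no segment is static, then one may take $\delta=0$.
\end{enumerate}
\end{Thm}
\begin{proof}
\emph{Step 1. Up to the Cauchy horizon.} By Theorem~\ref{stability}, the functions $r$, $\phi$, $\nu$, $\zeta$, $\hat\Omega$ and $\partial_u\hat\Omega$ are continuous up to $\hat v=0$, for $u>0$. By \eqref{focus}, $\hat\lambda$ has a negative limit along each ray, and by \eqref{Er} it is also continuous up to $\hat v=0$. Hence so is $\varpi$.

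Recall that $\hat\Omega(U,\cdot)\equiv1$. Integrating \eqref{Dirac} and \eqref{EG} from $u=U$, in the coordinates $(u,\hat v)$, gives
\begin{equation}\label{Gamma}
\hat\theta=\hat\theta(U,\hat v)+h_1,\qquad\Gamma^{\hat v}_{\hat v\hat v}=\partial_{\hat v}\log\hat\Omega^2=h_2\,\hat\theta(U,\hat v)+h_3 .
\end{equation}
Here the $h_i$ are formed from the continuous functions just listed and their integrals in $u$. All other Christoffel symbols are continuous. The equations involving only $u$ derivatives of these functions pass to the limit. In particular $\nu$, $\hat\lambda$, $\hat\Omega$ and $\varpi$ are $C^1$ along $\hat v=0$.

\emph{Step 2. Beyond the Cauchy horizon.} Suppose first that no segment is static, so that $\nu<0$ on $\hat v=0$. We take the limits of $r$, $\nu$ and $\zeta$ as data on $\hat v=0$. On $u=U$, for small $\hat v\geq0$, we keep $\kappa$ equal to its limiting value, choose $\hat\theta$ to be any continuous function, and solve the two ordinary differential equations for $(r,\varpi)$. The backwards problem in Theorem~\ref{wp} gives a classical solution to the future of $]0,U]\times\{0\}$.

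Along $\hat v=0$, the new $\kappa$ and $\varpi$ solve the same equations in $u$ as the limits of the old ones, with the same values at $u=U$. So they coincide, and therefore $\hat\Omega$ and $\hat\lambda$ coincide as well. We reparametrize $\hat v\geq0$ so that $\hat\Omega(U,\cdot)\equiv1$. Then all the functions listed in Step~1 are continuous across $\hat v=0$, and \eqref{Gamma} holds on both sides.

If there is a static segment, we exchange the roles of $u$ and $\hat v$, which is allowed because $\hat\lambda<0$. The data on $[\delta,U]\times\{0\}$ are now $\nu$, $\varpi$, $\zeta$ and $-\hat\Omega^2/4\hat\lambda>0$. On $u=\delta$ we keep $\hat\lambda$ constant and choose $\hat\theta$ freely. We then use the forward problem in Theorem~\ref{wp}. The two solutions match because $\hat\lambda$ solves the same linear equation in $u$ on both sides.

\emph{Step 3. The equations.} The integrability statements follow from \eqref{Gamma}. The only Christoffel symbol that can be discontinuous is $\Gamma^{\hat v}_{\hat v\hat v}$, and its $\hat v$ derivative does not occur in the curvature. By \eqref{Er}--\eqref{Ray} and \eqref{Gamma}, the derivatives of Christoffel symbols that do occur are locally integrable up to $\hat v=0$ from both sides. So the distributional curvature has no part supported on $\hat v=0$, and \eqref{Einstein} holds in the sense of distributions. The same is true of $\Box\phi=0$, because $\partial_u\phi$ is continuous and $\partial_{\hat v}\partial_u\phi\in L^2_{\rm loc}$. The explicit Maxwell field solves its equations.

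In case (ii) we choose the free function so that $\hat\theta$ is continuous. Then \eqref{Gamma} and the equations show that the extension is classical. Different choices of the free function give different mass functions.
\end{proof}

\begin{Rmk}
If $\theta_0\equiv0$ and $\zeta_0$ does not vanish identically near $0$, then no segment is static, so the whole Cauchy horizon is crossed. When $\zeta_0(0)\neq0$ this follows from the positivity in the proof of Theorem~\ref{monotone}. When $\zeta_0(0)=0$ it follows from Proposition~\ref{dich}{\rm(iii)} and \cite[Theorem~8.1]{P2}, which states that $r(u,\infty)<r_-$ for all $u>0$.
\end{Rmk}

\appendix

\section{Proof of Theorem~\ref{stability}}\label{appA}

Define
\[
X=(X_1,X_2)=\Bigl(r^2-\bar r^2,\ \log\frac{rG}{\bar r\bar G}\Bigr).
\]
This is a $C^1$ function of $(u,v)$ on $\mathcal P$, including $u=0$. By our normalization of $\bar r$, its restriction $X^H(v)$ to $u=0$ satisfies $|X^H|+|\partial_vX^H|\leq Ce^{-2av}$. Also $|\partial_wX(w,0)|\leq Ce^{2k_+w}$.

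Consider a past rectangle in $\mathcal P\cap\{u\leq U\}$ on which
\begin{equation}\label{boot}
|\partial_wX|\leq e^{\eps w}.
\end{equation}
The constants below depend on neither the rectangle nor $U$.

\emph{Step 1. The metric.} By \eqref{boot}, $|X-X^H|\leq e^{\eps w}/\eps$, and so
\[
r^2=\bar r^2+r^2(0,v)-r_+^2+O(e^{\eps w_0}).
\]
Choose $v_*$ such that $|r^2(0,v)-r_+^2|\leq r_-^2/4$ for $v\geq v_*$. If $U$ is small, then $r^2\geq r_-^2/2$ for $v\geq v_*$. For $v\leq v_*$ we have $x\leq w_0+v_*$, so $\bar r$ is close to $r_+$ and $r$ is close to $r(0,v)$. Thus $r\simeq1$, and $G\simeq\bar G$ because $X_2$ is bounded.

Subtracting from \eqref{Er} and \eqref{EG} the same equations for the reference solution, we get
\begin{equation}\label{diff}
|\partial_w\partial_vX_1|\leq C\bar G|X|,\qquad|\partial_w\partial_vX_2|\leq C\bar G|X|+C|\theta Z| .
\end{equation}
Since $|X|\leq Ce^{-\eps v}(1+e^{\eps x})$, integration in $w$ gives $|\partial_vX_1|\leq Ce^{-\eps v}$. Now
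\[
\partial_vX_1=2(r\lambda+\bar r\bar G),\qquad\partial_wX_1=2(\bar r\bar G-rN),
\]
and $\bar G|X|\leq C\min\{e^{-\eps v},e^{\eps w}\}$. This proves \eqref{S3}, and shows that $\lambda$ and $N$ are bounded. Integrating \eqref{Er} in $v$ gives $N\leq Ce^{2k_+x}$. Finally, \eqref{SV} follows from $|V|\leq C(G+N|\lambda|)$, since $v\geq x$.

\emph{Step 2. The field.} The first two terms in \eqref{duhamel} are $O(e^{-2\eps v}+e^{2\eps w})$, and $\cV(1+e^{-2\eps x})$ is integrable. Lemma~\ref{volterra}, with $p=\infty$ and $\sigma=2\eps$, gives
\[
|\psi|\leq Ce^{2\eps w}(1+e^{-2\eps x})=C(e^{2\eps w}+e^{-2\eps v}).
\]
Therefore
\[
|Z|=|\partial_w\psi(w,0)+I_v(V\psi)+N\phi|\leq Ce^{2\eps w}.
\]
By \eqref{Dirac} and \eqref{S3},
\[
|\theta|\leq|\theta_0|+C\,I_w\bigl((\bar G+e^{-\eps v})e^{2\eps w}\bigr)\leq Ce^{-\eps v}.
\]

\emph{Step 3. Closing the argument.} We have $|\theta Z|\leq Ce^{2\eps w-\eps v}$. Integrating \eqref{diff} twice,
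\[
|X|\leq C(e^{2\eps w}+e^{-2\eps v})+C\,I_wI_v(\bar G|X|).
\]
Lemma~\ref{volterra} gives $|X|\leq C(e^{2\eps w}+e^{-2\eps v})$. Inserting this in \eqref{diff} and integrating once, we obtain
\[
|\partial_wX|\leq Ce^{2\eps w},\qquad|\partial_vX|\leq Ce^{-\eps v}.
\]
For small $U$ this improves \eqref{boot} by a factor of two. The function $e^{-\eps w}|\partial_wX|$ is continuous on $\mathcal P$ and vanishes on $u=0$. By continuity, \eqref{boot} holds on all of $\mathcal P\cap\{u\leq U\}$. There $r$ is bounded below, so Theorem~\ref{wp} gives existence on $[0,U]\times[0,\infty[$ after decreasing $U$. The bound on $\partial_w\log G$ follows from that on $\partial_wX_2$. This establishes \eqref{S1}--\eqref{S3}.

\emph{Step 4. The region $x\leq0$.} Integrating \eqref{Dirac} in $v$ gives $|Z|\leq Ce^{2k_+x-\eps v}$. Since $N/G=1$ on $u=0$, \eqref{Ray} then yields
\[
N/G=1+O(e^{2k_+x-2\eps v})=1+O(e^{\eps w}).
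\]
Next, $G/r=m\,e^{X_2}\bar r^2/r^2$. Here $X_2=X_2^H+O(e^{\eps w})$ and, because $\bar r-r_+=O(e^{2k_+x})$,
\[
\frac{r^2}{\bar r^2}=1+\frac{X_1}{\bar r^2}=1+\frac{X_1^H}{r_+^2}+O(e^{\eps w})=\frac{r^2(0,v)}{r_+^2}+O(e^{\eps w}).
\]
As $e^{X_2^H}r_+^2/r^2(0,v)=1+n(v)$, we obtain \eqref{S4}.

\emph{Step 5. The limits.} By the estimates above and \eqref{Er}, \eqref{EG} and \eqref{Dirac}, the $v$ derivatives of $X$, $\phi$, $rN$, $Z$ and $\partial_w\log(rG)$ are $O(e^{-\eps v})$, locally uniformly in $w$. So these functions converge as $v\to\infty$. Since $\bar r$ and $\bar Ge^{2k_-x}$ have positive limits, the last assertion of the theorem follows.\qed

\section{The transmission coefficient}\label{appB}

Here we prove Proposition~\ref{zerofree}.

\emph{Step 1. Construction.} We solve
\[
\beta(x)=\int_x^\infty e^{z(x'-x)}m\alpha\,dx',\qquad\alpha(x)=1+\int_x^\infty m\beta\,dx' .
\]
Eliminating $\beta$ gives $\alpha(x)=1+\int_x^\infty K(x,x')\alpha(x')\,dx'$, where
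\[
K(x,x')=m(x')\int_x^{x'}m(x'')e^{z(x'-x'')}\,dx'',\qquad|K(x,x')|\leq C\ell(x)\,m(x')e^{2k_+x'} .
\]
Since $k_+<k_-$, the function $\ell me^{2k_+x}$ is integrable. So the Neumann series for $\alpha/\ell$ converges uniformly in $x$ and $z$. This gives the regularity in $z$, the bound on $\alpha$, and $|\beta|\leq C\min\{e^{-\xi x},e^{-2k_-x}\}$.

Consequently $|(m\alpha)'|\leq Cm\ell$. The factor $(1+|z|)^{-1}$ in \eqref{adjest} comes from integrating by parts:
\[
z\beta=-m\alpha-\int_x^\infty e^{z(x'-x)}(m\alpha)'\,dx' .
\]
For real $z$ the kernel is nonnegative. Then $\alpha\geq1$, $\beta>0$, and $\beta\geq ce^{-zx}$ for $x\leq0$. Hence $T\geq1+c/(2k_+-z)$. In particular, $T$ has no real zeros.

\emph{Step 2. A weight.} Let $\Lambda\geq0$. Choose units in which $r_+=1$, and write $\eta=r_-$. For $\eta<r<1$ define
\[
y(r)=\frac{(1+r^2)(r^2-\eta^2)}{(1-r^2)(r^2+\eta^2)},\qquad c_0=\frac{1-\eta^2}{1+\eta^2},\qquad E(r)=\frac{2k_+}{|D(r)|}.
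\]
We claim that
\begin{equation}\label{weight}
\partial_r\log y-E\geq\Bigl|c_0E-\frac{y-y^{-1}}r\Bigr| .
\end{equation}
With $\Delta=(1-r^4)(r^4-\eta^4)$, a direct computation gives
\[
\partial_r\log y=\frac{4(1-\eta^2)\,r\,(r^4+\eta^2)}\Delta,\qquad\frac{y-y^{-1}}r=\frac{4(1-\eta^2)\,r\,(r^4-\eta^2)}\Delta .
\]
So \eqref{weight} is equivalent to the pair of inequalities
\[
\frac{8(1-\eta^2)r^5}\Delta\geq(1+c_0)E,\qquad\frac{8(1-\eta^2)\eta^2r}\Delta\geq(1-c_0)E .
\]
These read $E\Delta\leq4(1-\eta^4)r^5$ and $E\Delta\leq4(1-\eta^4)r$. As $r<1$, it is enough to prove the first.

We have the factorization
\[
r^2D=(r-\eta)(r-1)q(r),\qquad q(r)=\frac{e^2}\eta-\frac\Lambda3(1+\eta)r-\frac\Lambda3r^2 .
\]
The function $q$ is positive on $[\eta,1]$, and nonincreasing because $\Lambda\geq0$. Since $2k_+=(1-\eta)q(1)$, it follows that
\[
E\leq\frac{(1-\eta)r^2}{(1-r)(r-\eta)} .
\]
Therefore
\[
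E\Delta\leq(1-\eta)r^5\,\Pi(r),\qquad\Pi(r):=\frac{(1+r)(1+r^2)(r+\eta)(r^2+\eta^2)}{r^3}.
\]
The function $\Pi$ is a combination of integer powers of $r$ with positive coefficients, so it is convex for $r>0$. Moreover, $\Pi(\eta)=\Pi(1)=4(1+\eta)(1+\eta^2)$. Hence $(1-\eta)\Pi\leq4(1-\eta^4)$ on $[\eta,1]$, which proves \eqref{weight}.

\emph{Step 3. No nonreal zeros.} Suppose that $T(z)=0$, with $z\in S$ and $\tau\neq0$. Regard $y$ as a function of $x$ through $\bar r$, and put $\gamma=-y'/y=\bar G\,\partial_r\log y$. Multiplied by $\bar G$, inequality \eqref{weight} becomes
\begin{equation}\label{weight2}
\gamma-2k_+\geq\bigl|2k_+c_0-m(y-y^{-1})\bigr| .
\end{equation}
From \eqref{adj} we obtain
\begin{align*}
(e^{\xi x}|\beta|^2)'&=e^{\xi x}\bigl(-\xi|\beta|^2-2m\re(\alpha\bar\beta)\bigr),\\
(e^{\xi x}|\alpha|^2)'&=e^{\xi x}\bigl(\xi|\alpha|^2-2m\re(\alpha\bar\beta)\bigr),\\
\bigl(e^{\xi x}\im(\alpha\bar\beta)\bigr)'&=\tau e^{\xi x}\re(\alpha\bar\beta).
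\end{align*}
Therefore the function
\[
\cE=e^{\xi x}\Bigl(y^{-1}|\beta|^2-y|\alpha|^2-\frac{4k_+c_0}\tau\im(\alpha\bar\beta)\Bigr)
\]
satisfies, by \eqref{weight2},
\begin{align*}
e^{-\xi x}\cE'&=(\gamma-\xi)\bigl(y^{-1}|\beta|^2+y|\alpha|^2\bigr)-2\bigl(2k_+c_0-m(y-y^{-1})\bigr)\re(\alpha\bar\beta)\\
&\geq(2k_+-\xi)\bigl(y^{-1}|\beta|^2+y|\alpha|^2\bigr)>0 .
\end{align*}

As $x\to+\infty$ we have $y\simeq e^{-2k_-x}$, and \eqref{adjest} gives $\cE=O(e^{(\xi-2k_-)x})$. As $x\to-\infty$ we have $y\simeq e^{-2k_+x}$ and $\beta=O(e^{-\xi x})$. Because $T(z)=0$, we also have $\alpha=-\int_{-\infty}^xm\beta=O(e^{(2k_+-\xi)x})$. So $\cE=O(e^{(2k_+-\xi)x})$ there. Thus $\cE$ is strictly increasing and tends to zero at both ends, which is impossible.\qed

\end{document}
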